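# The Exact Capacity per Unit-Energy of Gaussian Random Many-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a Gaussian multiple-access channel with $\ell_n$ users, $k_n$ of which are active on average at blocklength $n$. All users must be detected and decoded correctly. Ravi and Koch showed that the capacity per unit-energy equals the single-user value $(\log e)/N_0$ if $k_n\log\ell_n=o(n)$, and that it is zero if $k_n\log\ell_n=\omega(n)$. Its value at the transition $k_n\log\ell_n=\Theta(n)$ was left open. Here, the capacity per unit-energy is determined for all sequences $\ell_n$ and $k_n=\Omega(1)$.

The formula follows from a sharp threshold in payload and energy, which holds whenever $k_n\to\infty$ and needs no further growth condition. The optimal error probability tends to zero if a sum-rate condition and a single-user condition both hold with a margin, and it tends to one if either fails with a margin. At the transition, a bounded $k_n$ forces the capacity per unit-energy to be zero, and orthogonal access is strictly suboptimal even when all users are always active.

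## I. Introduction

In the many-access channel (MnAC) of Chen, Chen, and Guo [1], one receiver listens to $\ell_n$ users, where $\ell_n$ may grow with the blocklength $n$. Each user is active with probability $\alpha_n$, so $k_n=\alpha_n\ell_n$ users are active on average. For unbounded $k_n$, the largest message length at a fixed power was found in [1] under the assumptions $k_n=O(n)$ and $\log\ell_n=o(k_n)$. Polyanskiy [2] and Zadik *et al.* [3] bounded the energy-per-bit when payloads are fixed and a fixed fraction of the users may be in error. We use the joint error criterion of [1], under which one wrong user is a failure.

The capacity per unit-energy $\dot C$ measures how many bits can be conveyed reliably with one unit of energy. For a single user and noise variance $N_0/2$, it equals $(\log e)/N_0$ [4]. For the MnAC with $k_n=\Omega(1)$, Ravi and Koch [5, Th. 7] proved that $\dot C=(\log e)/N_0$ if $k_n\log\ell_n=o(n)$ and that $\dot C=0$ if $k_n\log\ell_n=\omega(n)$. In the *critical regime* $k_n\log\ell_n=\Theta(n)$, their theorem states only that $0<\dot C<(\log e)/N_0$. We are not aware of a later improvement. This paper makes the following contributions.

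1. Theorem 1 gives a sharp threshold for reliable communication, with a strong converse. It covers every payload and every energy, provided that $k_n\to\infty$.

2. Theorem 5 determines $\dot C$ for all sequences with $k_n=\Omega(1)$. For instance, if $k_n\to\infty$, $\frac{k_n}{n}\ln^+(\ell_n-k_n)\to A<\infty$, and $\frac{k_n}{n}\ln k_n\to B<\infty$, then
$$
\dot C=\frac{\log e}{N_0}\,\sup_{r>0}\frac{r}{\max\left\{\frac12\big(e^{2(r+(A-B)^+)}-1\big),\ \big(\sqrt{r+A}+\sqrt B\big)^2,\ 2B+2\min\{r,B\}\right\}} .
$$

3. Theorem 6 gives the $\epsilon$-capacity per unit-energy when $k_n$ has a finite limit and $\ell_n\to\infty$. It shows that the positivity of $\dot C$ asserted in [5] for the critical regime requires $k_n\to\infty$.

4. Theorem 7 shows that orthogonal access is strictly suboptimal in the critical regime, even for $\alpha_n=1$. Below that regime, it is optimal for $\alpha_n=1$ [5, Th. 1].

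The proofs draw on several earlier ideas. The achievability part combines Gallager's random-coding bound [6] with a restricted-isometry argument in the spirit of [7]. As in [9], the receiver first estimates the number of active users. Thresholds given by a sum of two square roots are familiar from exact support recovery, see, e.g., [8].

The converse uses a product inequality (Lemma 3). For equiprobable messages, this is Mourtada's inequality for the Wills functional [10, Th. 5.2], and we prove a version for arbitrary priors. The single-user bound uses the straight-line method of Shannon, Gallager, and Berlekamp [11]; see also [12] and [5, Lemma 6]. For a fixed number of users, the strong converse is due to Fong and Tan [13]. Our sum-rate bound enlarges the reference covariance in the dominant signal directions, as do Tan [14] and Han and Yagi [15].

Section II introduces the model. Section III establishes the threshold, and Section IV derives the results on the capacity per unit-energy. Section V concludes.

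## II. Problem Formulation and Preliminaries

### A. Model and Definitions

The messages $W_1,\dots,W_{\ell_n}$ are independent. Each equals $0$ (the user is inactive) with probability $1-\alpha_n$, and each of the values $1,\dots,M_n$ with probability $\alpha_n/M_n$. The receiver observes
$$
\mathbf Y=\sum_{i=1}^{\ell_n}\mathbf x_i(W_i)+\mathbf Z,\qquad \mathbf Z\sim\mathcal N\big(\mathbf 0,\tfrac{N_0}{2}\mathbf I\big), \tag{1}
$$
where $\mathbf Z\in\mathbb R^n$ is independent of $\mathbf W=(W_1,\dots,W_{\ell_n})$. We write $K$ for the number of active users.

**Definition 1.** An $(n,M_n,E_n,\epsilon)$ code consists of codewords $\mathbf x_i(w)\in\mathbb R^n$, with $\mathbf x_i(0)=\mathbf 0$ and $\|\mathbf x_i(w)\|^2\le E_n$, and of a decoder $g$ with $P_e\triangleq\Pr\{g(\mathbf Y)\ne\mathbf W\}\le\epsilon$. The infimum of $P_e$ for given $n$, $M_n$, and $E_n$ is denoted by $P_e^*$.

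**Definition 2.** For $0<\epsilon<1$, the $\epsilon$-capacity per unit-energy and the capacity per unit-energy are
$$
\dot C_\epsilon\triangleq\liminf_{n\to\infty}\ \sup\Big\{\frac{\log M}{E}:\text{ an }(n,M,E,\epsilon)\text{ code exists}\Big\},\qquad \dot C\triangleq\inf_{0<\epsilon<1}\dot C_\epsilon . \tag{2}
$$

This is equivalent to [5, Def. 2]. Codes exist for all sufficiently large $E$, so $\dot C\ge0$. An access scheme is *orthogonal* if codewords of different users are orthogonal. Restricting (2) to such schemes defines $\dot C_\perp$.

### B. Notation

We write $x^+=\max\{x,0\}$ and $\ln^+x=\ln\max\{x,1\}$. The function $H_2$ is the binary entropy in nats, and $Q$ is the standard Gaussian tail. Order notation is as in [5], and $o_P(\cdot)$ and $O_P(\cdot)$ are its versions in probability. We usually drop the index $n$ and put
$$
\mathcal E\triangleq E/N_0,\qquad m\triangleq\ln M,\qquad a\triangleq\ln^+(\ell-k),\qquad b\triangleq\ln^+k. \tag{3}
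$$
Note that $\max\{a,b\}\le\ln\ell\le\max\{a,b\}+\ln2$.

In all proofs, (1) is rescaled so that the noise has unit variance and $\|\mathbf x_i(w)\|^2\le2\mathcal E$. The rate per unit-energy is then $\frac{\log e}{N_0}\frac{m}{\mathcal E}$. All statements hold equally along subsequences of blocklengths.

## III. Payload–Energy Threshold of Random Many-Access Channels

### A. Main Result

Define the entropy of the messages and the sum capacity of the block,
$$
H\triangleq\ell H_2(\alpha)+km,\qquad J\triangleq\frac n2\ln\Big(1+\frac{2k\mathcal E}{n}\Big), \tag{4}
$$
and let
$$
\Psi\triangleq\max\Big\{\big(\sqrt{m+a}+\sqrt b\big)^2,\ 2\Big(1-\frac1M\Big)\big(b+\min\{m,b\}\big)\Big\}. \tag{5}
$$

**Theorem 1.** Assume that $k_n\to\infty$ and $M_n\ge2$, and let $\Lambda_n\triangleq\min\{J/H,\ \mathcal E/\Psi\}$.

1. If $\liminf_n\Lambda_n>1$, then $P_e^*\to0$.
2. If $\limsup_n\Lambda_n<1$, then $P_e^*\to1$.

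*Proof:* See Subsections III-B and III-C.

The first term of $\Psi$ separates the weakest of $k$ transmitted codewords from the strongest of the $(\ell-k)M$ codewords of inactive users. The second term prevents confusions within a codebook. Both would be needed without interference. Thus, to first order, interference imposes only the sum-rate condition $H<J$.

In the setting of [1], where $E=\Theta(n)$, $k=O(n)$, and $\ln\ell=o(k)$, we have $\Psi=o(\mathcal E)$ whenever $H=O(J)$. Theorem 1 then recovers the message-length capacity of [1] and adds a strong converse.

We use the following fact in both parts. Let $h\triangleq\ln(M/\alpha)\ge\ln2$, so that $H\ge kh$. The self-information $-\ln P_{\mathbf W}(\mathbf W)$ has mean $H$. Its variance is zero for $\alpha=1$ and otherwise equals $k(1-\alpha)(h+\ln(1-\alpha))^2\le k(h+1)^2$. Hence,
$$
-\ln P_{\mathbf W}(\mathbf W)=H+o_P(H). \tag{6}
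$$

### B. Proof of Part 1) of Theorem 1

The receiver learns $K$ from a pilot and then minimizes Euclidean distance. We sort wrong message vectors by the number $s$ of active users they get wrong. For small $s$, the codewords involved are nearly orthogonal, and we use $\mathcal E>\Psi$. For large $s$, we use $J>H$.

It suffices to find, in every subsequence, a further subsequence along which $P_e^*\to0$. We may therefore assume one of the following:

- *Case A:* $M\to\infty$ or $\alpha\to0$, so that $h\to\infty$.
- *Case B:* $M$ is constant and $\alpha$ is bounded away from zero.

Since $\Psi\ge m+a+b$, we have $\mathcal E\to\infty$.

*1) The code:* In the first channel use, every active user sends $\mathcal E^{1/4}$. By rounding, the receiver obtains $K$ with error probability at most $2Q(\mathcal E^{1/4}/2)\to0$.

For the other $n-1$ channel uses, fix a small $\theta>0$ and let $\sigma^2=2(1-2\theta)\mathcal E/(n-1)$. Draw independent vectors $\mathbf g_{iv}\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I)$ for $1\le i\le\ell$ and $1\le v\le M$.

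- In Case A, put $c=1$ and $\mathbf x_i(v)=\mathbf g_{iv}$. Condition each codeword on having energy at most $2(1-\theta)\mathcal E$.
- In Case B, put $c=M/(M-1)$ and $\mathbf x_i(v)=\sqrt c\,\big(\mathbf g_{iv}-\frac1M\sum_{v'}\mathbf g_{iv'}\big)$. Condition each codebook on all its codewords having energy at most $2(1-\theta)\mathcal E$.

The energy constraint, pilot included, is met for large $n$. The conditioning events have probability $\mu\to1$. The expectation of a nonnegative function of $j$ given codewords is at most $\mu^{-j}$ times its value in the unconditioned ensemble.

For small $\theta$, the hypothesis of Part 1) still holds with $n-1$ and $(1-2\theta)\mathcal E$ in place of $n$ and $\mathcal E$. We rename these quantities $n$ and $\mathcal E$, so that $\sigma^2=2\mathcal E/n$. Fix $0<\delta<1/4$ such that, for large $n$,
$$
J\ge(1+\delta)^3H,\qquad t\triangleq(1-2\delta)\sqrt{\mathcal E}\ge(1+\delta)\sqrt\Psi . \tag{7}
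$$
By Chebyshev's and Markov's inequalities and (6), we may assume that the transmitted vector $\mathbf w$ satisfies
$$
K\le\bar k\triangleq(1+\delta)k,\qquad \ell-K\le\mathcal Ee^{a},\qquad P_{\mathbf W}(\mathbf w)\ge e^{-(1+\delta)H}.
$$
All bounds below are uniform in such $\mathbf w$.

The decoder outputs the vector with $K$ active users whose superposition is closest to $\mathbf Y$. Call any such vector $\mathbf w'\ne\mathbf w$ a *competitor*. Let $\mathcal S$ be the set of active users with $w_i'\ne w_i$, and let $s=|\mathcal S|\ge1$. Of these users, $s_1$ have $w_i'\ne0$ and $s_2=s-s_1$ have $w_i'=0$. Then exactly $s_2$ inactive users are declared active.

Let $\mathbf d=\sum_i(\mathbf x_i(w_i')-\mathbf x_i(w_i))$. The competitor *wins* if $\langle\mathbf Z,\mathbf d\rangle\ge\frac12\|\mathbf d\|^2$. In the unconditioned ensemble, $\mathbf d\sim\mathcal N(\mathbf 0,2(cs_1+s_2)\sigma^2\mathbf I)$.

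Put $u\triangleq\bar k/s\ge1$. There are $\binom Ks$ sets $\mathcal S$ of size $s$ and at most $N_s$ competitors for each, where
$$
\binom Ks\le(eu)^s,\qquad N_s\triangleq\binom\ell sM^s\le\big(eu\,e^h\big)^s . \tag{8}
$$

*2) Few errors:* Let $\eta=\delta^2/16$ and consider $s\sigma^2\le\eta$. For large $n$, we have $\ln(\ell M)\le2\mathcal E$. For each such $s$, there are thus at most $(\ell M)^{2s}\le e^{\delta^2n/8}$ competitors. Moreover, $s\le n$ and $\mu^{-2s}=e^{o(n)}$. The bound $\Pr\{\chi^2_n\le(1-\delta)n\}\le e^{-\delta^2n/4}$ now shows that, with probability tending to one, all these competitors satisfy
$$
\tfrac12\|\mathbf d\|^2>2(1-\delta)\,\mathcal E\,(cs_1+s_2). \tag{9}
$$

Next, condition on $\mathbf Z$ and let $\xi_i(v)\triangleq\langle\mathbf Z,\mathbf x_i(v)\rangle/(\sqrt2\,\sigma\|\mathbf Z\|)$. In the unconditioned ensemble, these variables are $\mathcal N(0,1/2)$. We claim that, with probability tending to one,
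$$
\xi_{i'}(v)-\xi_i(w_i)\le t\qquad\text{and}\qquad \xi_i(v)-\xi_i(w_i)\le ct \tag{10}
$$
for all active $i$, all inactive $i'$, and all $1\le v\le M$.

By (7), $t\ge\sqrt{m+a}+\sqrt b+\delta t/2$. The first inequality therefore holds unless some $-\xi_i(w_i)$ exceeds $\sqrt b+\delta t/4$ or some $\xi_{i'}(v)$ exceeds $\sqrt{m+a}+\delta t/4$. By the union bound, this has probability at most
$$
\mu^{-1}\big(\bar ke^{-b}+\mathcal E\big)e^{-\delta^2t^2/16}\to0 .
$$

Consider the second inequality in Case B. The difference is $\mathcal N(0,c)$ in the unconditioned ensemble, and $\Psi\ge2b/c$. The inequality thus fails with probability at most $\mu^{-2}\bar kMe^{-ct^2/2}=O(e^{-\delta b})$.

In Case A, fix $i$ and condition also on $\mathbf x_i(w_i)$. We apply the union bound over $v\neq w_i$, the Chernoff bound with parameter $\gamma=2t/(1+\rho)$, and $\min\{1,x\}\le x^\rho$ for $0<\rho\le1$. Averaging over $\mathbf x_i(w_i)$ then bounds the failure probability for user $i$ by
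$$
\mu^{-2}\exp\Big(\rho m+\frac{\rho(1+\rho)\gamma^2}{4}-\rho\gamma t\Big)=\mu^{-2}\exp\Big(\rho m-\frac{\rho t^2}{1+\rho}\Big).
$$
Choose $\rho=\min\{1,\sqrt{b/m}\}$. Then $(1+\rho)(m+b/\rho)$ equals $(\sqrt m+\sqrt b)^2$ if $m\ge b$, and $2(m+b)$ otherwise. This is at most $(1+o(1))\Psi$. Indeed, for $M\to\infty$ this is immediate from (5), and for $\alpha\to0$ we eventually have $a\ge b$ and $\Psi\ge4b$.

Hence, $\rho t^2/(1+\rho)\ge(1+\delta)(\rho m+b)$ for large $n$. Summing over the active users gives $O(e^{-\delta b})$, which proves the claim.

Now pair the missed users with the falsely detected ones. By (10),
$$
\langle\mathbf Z,\mathbf d\rangle\le2(1-2\delta)\,\mathcal E\,(cs_1+s_2)\,\|\mathbf Z\|/\sqrt n .
$$
Since $\|\mathbf Z\|/\sqrt n\to1$ in probability, (9) shows that, with probability tending to one, no competitor with $s\sigma^2\le\eta$ wins.

*3) Many errors:* Let $s\sigma^2>\eta$, and define the decreasing function $f(s)\triangleq\frac{n}{2s}\ln(1+s\sigma^2)$. From $\ln(1+us\sigma^2)\le\ln u+\ln(1+s\sigma^2)$, we get $f(s)/f(\bar k)\ge u/\big(1+\ln u/\ln(1+\eta)\big)$. Furthermore, $f(\bar k)\ge J/\bar k\ge(1+\delta)^2h$ by (7). So there is a $\kappa>0$, depending only on $\eta$, such that
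$$
f(s)\ge(1+\delta)^2\,h\,\max\{1,\kappa\sqrt u\}. \tag{11}
$$

*Case A.* For a fixed $\mathcal S$ and $0<\rho\le1$, Gallager's argument [6] yields
$$
\Pr\{\text{some competitor with set }\mathcal S\text{ wins}\}\le\mu^{-2s}N_s^\rho\Big(1+\frac{s\sigma^2}{1+\rho}\Big)^{-n\rho/2}. \tag{12}
$$
To verify this, put $\gamma=1/(1+\rho)$, $\nu=s\sigma^2$, and $\mathbf V=\mathbf Z+\sum_{i\in\mathcal S}\mathbf x_i(w_i)$. A competitor wins if the sum of its $s$ new codewords is within distance $\|\mathbf Z\|$ of $\mathbf V$. Given $\mathbf Z$ and the transmitted codewords, the Chernoff bound on this event is
$$
\mu^{-s}(1+\gamma\nu)^{-n/2}\exp\Big(\frac\gamma2\|\mathbf Z\|^2-\frac{\gamma\|\mathbf V\|^2}{2(1+\gamma\nu)}\Big).
$$
Multiply by $N_s$, raise to the power $\rho$, and average. In the unconditioned ensemble, the $\rho$-th power of the exponential has expectation $D^{-n/2}$, where
$$
D=(1-\rho\gamma)\Big(1+\frac{\rho\gamma(1+\nu)}{1+\gamma\nu}\Big)+\frac{\rho^2\gamma^2}{1+\gamma\nu}=1 .
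$$
This proves (12).

Take $\rho=\delta$. By (8), (12), and the concavity of the logarithm, all sets of size $s$ together contribute at most
$$
\exp\Big(s\Big[2\ln\frac1\mu+2\ln(eu)+\delta h-\frac{\delta}{1+\delta}f(s)\Big]\Big).
$$
Since $h\to\infty$, (11) shows that the first two terms in brackets are $o(f(s))$, uniformly in $s$. It also shows that the last two add up to at most $-\delta^2f(s)/(1+\delta)^2$. The contribution is therefore at most $e^{-\delta^2sh/2}$ for large $n$, and the sum over $s\ge1$ vanishes.

*Case B.* One competitor wins with probability at most
$$
\mathsf E\big[e^{-\|\mathbf d\|^2/8}\big]\le\mu^{-2s}\big(1+s\sigma^2/2\big)^{-n/2}\le\mu^{-2s}e^{-sf(s)/2}.
$$
Here $h$ is bounded. By (8) and (11), there is a constant $u_0\ge1$ such that every $s$ with $u\ge u_0$ contributes at most $e^{-sf(s)/4}$. The sum of these terms vanishes, because $sf(s)\ge\max\{\frac n2\ln(1+\eta),\ s\ln2\}$.

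The remaining competitors have $s>k/u_0$. All vectors with $K$ active users are equally likely, so there are at most $e^{(1+\delta)H}$ of them. Their total contribution is at most
$$
\mu^{-2\bar k}\exp\Big((1+\delta)H-\frac n2\ln\Big(1+\frac{k\sigma^2}{2u_0}\Big)\Big),\qquad\text{where }\mu^{-2\bar k}=e^{o(H)}.
$$
Along a subsequence, $k\sigma^2$ tends to infinity or is bounded. In the first case, the subtracted term is $(1-o(1))J$, and the bound vanishes by (7). In the second case, the subtracted term is $\Theta(k\mathcal E)$ while $H=O(k)$, so the bound vanishes too.

The error probability averaged over the ensemble thus tends to zero. This proves Part 1). ∎

### C. Proof of Part 2) of Theorem 1

The proof rests on three lemmas. The first gives the sum-rate condition. The second removes the interference, and the third solves the resulting single-user problem.

**Lemma 2.** Let $k_n\to\infty$ and $M_n\ge2$. If $1-P_e$ is bounded away from zero, then $\liminf_nJ/H\ge1$.

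The same conclusion holds if, instead, $\ell_n\to\infty$ and a uniformly chosen set of exactly $j$ users is active, with $j\ge1$ fixed. In this setting, $k$ is replaced by $j$ in $J$, and $H$ is replaced by $j\ln(\ell M)$.

*Proof:* See Appendix A.

Let $\epsilon_i$ be the smallest error probability in estimating $W_i$ from $\mathbf x_i(W_i)+\mathbf Z$.

**Lemma 3.** For independent messages with arbitrary distributions on finite sets, every code satisfies
$$
1-P_e\le\prod_{i=1}^{\ell}(1-\epsilon_i). \tag{13}
$$

*Proof:* See Appendix B.

Revealing the other messages to the receiver gives only $P_e\ge\max_i\epsilon_i$. Lemma 3 shows that correlating the errors of different users cannot help.

**Lemma 4.** Let $k_n\to\infty$ and $M_n\ge2$. If $\min_i\epsilon_i=O(1/\ell_n)$, then $\liminf_n\mathcal E/\Psi\ge1$.

*Proof:* See Appendix C.

Suppose that $1-P_e$ is bounded away from zero along a subsequence. By (13), $\sum_i\epsilon_i\le-\ln(1-P_e)=O(1)$, so $\min_i\epsilon_i=O(1/\ell)$. Lemmas 2 and 4 then give $\liminf\Lambda_n\ge1$ along this subsequence. This proves Part 2). ∎

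## IV. Capacity per Unit-Energy of Random Many-Access Channels

### A. Main Results

Let $A_n\triangleq ka/n$ and $B_n\triangleq kb/n$. For finite $A,B\ge0$, define
$$
G(r;A,B)\triangleq\max\Big\{\tfrac12\big(e^{2(r+(A-B)^+)}-1\big),\ \big(\sqrt{r+A}+\sqrt B\big)^2,\ 2B+2\min\{r,B\}\Big\} \tag{14}
$$
and
$$
\Gamma(A,B)\triangleq\sup_{r>0}\frac{r}{G(r;A,B)} . \tag{15}
$$
Set $\Gamma=0$ if $A$ or $B$ is infinite.

The ratio in (15) is at most $\min\{2r/(e^{2r}-1),\ r/(A+B)\}$. It follows that $\Gamma(0,0)=1$, that $0<\Gamma<1$ at all other finite points, and that $\Gamma$ is continuous on $[0,\infty]^2$. (At the origin, use $\Gamma\le1$ and lower semicontinuity.)

**Theorem 5.** Assume that $k_n=\Omega(1)$.

1. If $k_n\to\infty$, then $\dot C_\epsilon=\dot C$ for every $0<\epsilon<1$, and
$$
\dot C=\frac{\log e}{N_0}\,\liminf_{n\to\infty}\Gamma(A_n,B_n). \tag{16}
$$
2. If $k_n=O(1)$ and $\log\ell_n=\Omega(n)$ along some subsequence, then $\dot C=0$.
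3. In all remaining cases, $\dot C$ is again given by (16).

*Proof:* See Subsection IV-B.

For $\ell_n\to\infty$, the quantity $\max\{A_n,B_n\}$ is asymptotically equal to $k_n\ln\ell_n/n$. So (16) contains the three regimes of [5, Th. 7] and supplies the value in the critical one. Part 2) corrects that theorem for bounded $k_n$. In the proof given in [5], the admissible rate tends to zero as the cap on the number of decoded users is relaxed.

**Example 1.** Let $\alpha_n=1$ and $k_n\ln k_n/n\to B\in(0,\infty)$, so that $A=0$. After division by $r$, the first term of (14) is increasing and the other two are decreasing. Hence, $\Gamma=2r/(e^{2r}-1)$, where $r$ is the unique positive solution of
$$
\tfrac12(e^{2r}-1)=\max\big\{(\sqrt r+\sqrt B)^2,\ 2B+2\min\{r,B\}\big\}.
$$
For $k_n\sim n/\ln n$, this gives $\dot C\approx0.265\,(\log e)/N_0$. With the same $k_n$ and any constant $\alpha_n<1$, we have $A=B=1$ and $\dot C\approx0.206\,(\log e)/N_0$.

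**Example 2.** If $\ell_n$ is superpolynomial in $n$ and $A$ is finite, then $B=0$. Only the first term of (14) matters in this case. Differentiation shows that $\Gamma(A,0)$ is the solution $\gamma\in(0,1]$ of $\gamma-1-\ln\gamma=2A$.

When $k_n$ is bounded, the number of active users does not concentrate, and the strong converse fails.

**Theorem 6.** Assume that $\ell_n\to\infty$, $k_n\to k_0\in(0,\infty)$, and $(\ln\ell_n)/n\to\lambda\in[0,\infty]$. Let $\Pi$ be Poisson with mean $k_0$. If $\Pr\{\Pi>j\}<\epsilon<\Pr\{\Pi\ge j\}$ for an integer $j\ge1$, then
$$
\dot C_\epsilon=\frac{\log e}{N_0}\,\Gamma(j\lambda,0).
$$

*Proof:* See Subsection IV-C.

Finally, we turn to orthogonal access. In the critical regime with $\alpha_n\to0$, it achieves no positive rate per unit-energy [5, Th. 8]. The next theorem treats the complementary case.

**Theorem 7.** If $\liminf_n\alpha_n>0$ and $\ell_n=\Theta(n/\log n)$, then $\dot C_\perp<\dot C$.

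*Proof:* See Subsection IV-D.

### B. Proof of Theorem 5

We rescale Theorem 1 to obtain Part 1), and deduce the other parts from Theorem 6.

*1) Proof of Part 1):* By (2) and the continuity of $\Gamma$, it suffices to treat a subsequence along which $(A_n,B_n)\to(A,B)\in[0,\infty]^2$. Put $r_n=km/n$ and $p_n=k\mathcal E/n$, so that $m/\mathcal E=r_n/p_n$.

Suppose first that $A$ and $B$ are finite. Then $k/n=B_n/\ln k\to0$. We have $0\le\ell H_2(\alpha)-k\ln\frac1\alpha\le k$ and $|\ln\frac1\alpha-(a-b)^+|\le\ln2$. Consequently,
$$
\frac Hn=r_n+(A-B)^++o(1),\qquad \frac Jn=\frac12\ln(1+2p_n),
$$
and
$$
\frac{k\Psi}{n}=\max\Big\{\big(\sqrt{r_n+A_n}+\sqrt{B_n}\big)^2,\ \Big(1-\frac1M\Big)\big(2B_n+2\min\{r_n,B_n\}\big)\Big\}.
$$
If $(r_n,p_n)\to(r,p)$ with $r>0$, then $M\to\infty$ and $\Lambda_n$ converges. Its limit is above, equal to, or below one according to whether $p$ is above, equal to, or below $G(r;A,B)$.

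For achievability, take $r>0$ and $p>G(r;A,B)$, and set $M=\lceil e^{nr/k}\rceil$ and $\mathcal E=np/k$. Theorem 1 gives $P_e^*\to0$. Hence, $\dot C\ge\frac{\log e}{N_0}\Gamma(A,B)$. For infinite $A$ or $B$, this bound is trivial.

For the converse, let $(A,B)$ be arbitrary, and consider codes with $P_e\le\epsilon<1$ and $r_n/p_n\ge\gamma>0$. Theorem 1 gives $\liminf\Lambda_n\ge1$, so
$$
\gamma p_n\le r_n\le(1+o(1))\tfrac12\ln(1+2p_n),\qquad p_n\ge(1-o(1))(A_n+B_n).
$$
Thus, $\gamma\le1$, the sequences $r_n$ and $p_n$ are bounded, and $A$ and $B$ are finite. If $A=B=0$, then $\gamma\le1=\Gamma(0,0)$. Otherwise, every limit point $(r,p)$ of $(r_n,p_n)$ has $r\ge\gamma p>0$, and therefore
$$
p\ge G(r;A,B). \tag{17}
$$
It follows that $\gamma\le r/p\le\Gamma(A,B)$. This proves Part 1).

*2) Proof of Parts 2) and 3):* Consider the subsequences along which $k_n$, $\ell_n$, $(\ln\ell_n)/n$, $A_n$, and $B_n$ converge in $[0,\infty]$. Every subsequence contains one of these. By (2), $\dot C$ is the infimum of the capacities per unit-energy along them. There are three cases:

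- If $k_n\to\infty$, then Part 1) applies.
- If $k_n$ is bounded and $\ell_n\to\infty$, then we let $\epsilon\to0$, and hence $j\to\infty$, in Theorem 6. This gives zero if $\lambda>0$, and $(\log e)/N_0$ if $\lambda=0$.
- If $\ell_n$ is bounded, then $k_n\log\ell_n=o(n)$, and the value is $(\log e)/N_0$ by [5, Th. 7, Part 1].

In the second case with $\lambda=0$ and in the third case, $\Gamma(A_n,B_n)\to1$. Both parts follow. ∎

### C. Proof of Theorem 6

The number $K$ converges in law to $\Pi$. We show that the best strategy is to decode whenever $K\le j$. Note that $G(r;A,0)=\frac12(e^{2(r+A)}-1)$.

*1) Achievability:* We may assume that $\lambda<\infty$. Take $r>0$ and $p$ with $\frac12\ln(1+2p)>r+j\lambda$. Set $M=\lceil e^{nr/j}\rceil$ and $\mathcal E=np/j$. Use the pilot and the Case A code of Subsection III-B, with $\theta$ so small that $\lim\frac12\ln(1+j\sigma^2)>r+j\lambda$.

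The derivation of (12) does not use $k\to\infty$. For $1\le s\le K\le j$, we have
$$
\frac{\ln N_s}{n}\le\frac sj(r+j\lambda)+o(1),\qquad \ln\Big(1+\frac{s\sigma^2}{1+\rho}\Big)\ge\frac{s}{j(1+\rho)}\ln(1+j\sigma^2).
$$
For small $\rho$, the bound (12) therefore vanishes for each of the at most $2^j$ sets $\mathcal S$. Hence, $\limsup P_e^*\le\Pr\{\Pi>j\}<\epsilon$.

*2) Converse:* Consider codes with $P_e\le\epsilon<\Pr\{\Pi\ge j\}$ and $m/\mathcal E\ge\gamma>0$. The probability that $K\ge j$ and decoding succeeds is bounded away from zero. By tightness of $K$, there are a fixed $j'\ge j$ and a subsequence along which the success probability given $K=j'$ is bounded away from zero.

With $r_n=j'm/n$ and $p_n=j'\mathcal E/n$, Lemma 2 gives
$$
r_n+j'(\ln\ell)/n\le(1+o(1))\tfrac12\ln(1+2p_n).
$$
Since $r_n\ge\gamma p_n$, it follows that $\gamma\le1$, that $p_n$ is bounded, and that $\lambda<\infty$. This settles the cases $\lambda=0$ and $\lambda=\infty$. Otherwise, every limit point $(r,p)$ has $r\ge\gamma p>0$ and $p\ge G(r;j'\lambda,0)\ge G(r;j\lambda,0)$. Hence, $\gamma\le\Gamma(j\lambda,0)$. ∎

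### D. Proof of Theorem 7

We show that orthogonal access must stay strictly below the sum capacity, whereas an optimal code must approach it.

Pass to a subsequence that attains the limit inferior in (16) and along which $(A_n,B_n)\to(A,B)$. The assumptions give $0<B<\infty$ and $A\le B$. Suppose that $\dot C_\perp=\dot C$. By the argument leading to (17), there are then orthogonal-access codes with $P_e\le1/2$ such that, along a further subsequence,
$$
(r_n,p_n)\to(r,p),\qquad r/p\ge\Gamma(A,B),\qquad p\ge G(r;A,B).
$$

Fix $\delta>0$. The codebooks span orthogonal subspaces of $\mathbb R^n$. So at least $\delta\ell/(1+\delta)$ of them have dimension at most $N\triangleq(1+\delta)n/k$. By Lemma 3, one of these users has $\epsilon_i=O(1/\ell)$. Its error probability when active is thus $\bar e=O(1/k)$, and its optimal decoder depends only on the projection onto its subspace.

Raise the noise variance in this subspace to $1+\tau$, and let $\bar e'$ be the resulting error probability of the same decoder. The relative entropy between the two noise laws is at most $N\tau^2/4$. Data processing gives $\bar e'\ln(1/\bar e)\le N\tau^2/4+\ln2$, so $\bar e'\le(1+\delta)\tau^2/(4B)+o(1)$. Fano's inequality gives
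$$
(1-\bar e')\,m\le\frac N2\ln\Big(1+\frac{2\mathcal E}{N(1+\tau)}\Big)+\ln2 .
$$
Multiplying by $k/n$, and letting $n\to\infty$ and then $\delta\to0$, we obtain
$$
\Big(1-\frac{\tau^2}{4B}\Big)r\le\frac12\ln\Big(1+\frac{2p}{1+\tau}\Big),\qquad\tau>0 .
$$
The right-hand side decreases to first order in $\tau$, and the left-hand side only to second order. Hence, $r<\frac12\ln(1+2p)$.

For $\zeta>1$ close to one, the first term of $G(\zeta r;A,B)$ is therefore below $\zeta p$. Since $B>0$, the other two terms grow by a factor smaller than $\zeta$ when $r$ is replaced by $\zeta r$. Thus, $G(\zeta r;A,B)<\zeta p$. This gives $\Gamma(A,B)>r/p$, a contradiction. ∎

## V. Conclusion

When $k_n\to\infty$, reliable communication over the Gaussian random MnAC is governed by two conditions. The entropy of the messages must be below the sum capacity, and the energy must suffice for all users to be decoded in the absence of interference. Together with the analysis of bounded $k_n$, this determines the capacity per unit-energy for all sequences with $k_n=\Omega(1)$.

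The results are of first order. They do not describe the error probability when $\Lambda_n\to1$, nor $\dot C_\epsilon$ at the jump points in Theorem 6 or for a bounded number of users. The exact value of $\dot C_\perp$ in Theorem 7, and whether (16) can be attained with polynomial-time decoding, are not settled here.

## Appendix A: Proof of Lemma 2

Suppose that $J\le(1-\delta)H$ along a subsequence, for some $0<\delta<1$. Raising $E$ only relaxes the energy constraint, so we may assume equality. Then $J\to\infty$. Let $P=2k\mathcal E/n$ and $T=nP/(1+P)\le2J$, with $k=j$ in the second setting.

We write $\mathbf Y=\bar{\mathbf x}+\sum_i\mathbf U_i+\mathbf Z$ as follows.

- In the first setting, $\mathbf U_i=\mathbf x_i(W_i)-\mathsf E[\mathbf x_i(W_i)]$, and $\bar{\mathbf x}$ is the sum of the means.
- In the second setting, $\bar{\mathbf x}=\mathbf 0$, and $\mathbf U_1,\dots,\mathbf U_j$ are the transmitted codewords in random order. Their law is within total variation $j^2/\ell\to0$ of that of $j$ independent uniform draws from all $\ell M$ codewords. We use the latter law to prove (19) and (20) below.

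In both settings, $\mathbf S\triangleq(1+P)^{-1}\sum_i\mathsf E[\mathbf U_i\mathbf U_i^{\mathsf T}]$ has trace at most $T$. Define
$$
\Xi\triangleq(1+P)\big(\mathbf I+\mathbf S^2/J\big),\qquad\mathbf V_i\triangleq\Xi^{-1/2}\mathbf U_i,\qquad\mathbf V\triangleq\sum_i\mathbf V_i,
$$
and let $\mathbf R\triangleq\sum_i\mathsf E[\mathbf V_i\mathbf V_i^{\mathsf T}]=\mathbf S(\mathbf I+\mathbf S^2/J)^{-1}$. Applying $\ln(1+x^2)\le x$ and $x/(1+x^2)\le1/2$ to the eigenvalues of $\mathbf S/\sqrt J$ yields
$$
\ln\det\Xi\le2J+2\sqrt J,\qquad\operatorname{tr}\mathbf R\le T,\qquad\operatorname{tr}\mathbf R^2\le J^{3/2}. \tag{18}
$$

We claim that
$$
\|\mathbf V\|^2\le T+o_P(J). \tag{19}
$$
In the first setting, the $\mathbf V_i$ are independent and centered, and $\|\mathbf V_i\|^2\le8\mathcal E/(1+P)=4T/k$. Hence, $\mathsf E\|\mathbf V\|^2\le T$ and
$$
\operatorname{Var}\|\mathbf V\|^2\le\sum_i\mathsf E\|\mathbf V_i\|^4+2\operatorname{tr}\mathbf R^2\le4T^2/k+2J^{3/2}=o(J^2).
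$$
In the second setting, $\|\mathbf V_i\|^2\le T/j$, and $\mathsf E\langle\mathbf V_i,\mathbf V_{i'}\rangle^2=\operatorname{tr}\mathbf R^2/j^2=o(J^2)$ for $i\ne i'$. So (19) holds in both.

Let $q$ be the density of $\mathcal N(\bar{\mathbf x},\Xi)$, and let $\imath\triangleq\ln\big(p(\mathbf Y|\mathbf W)/q(\mathbf Y)\big)$. Since $\Xi\succeq(1+P)\mathbf I$,
$$
2\imath\le\ln\det\Xi+\|\mathbf V\|^2+2\langle\mathbf V,\Xi^{-1/2}\mathbf Z\rangle-\frac Tn\|\mathbf Z\|^2 .
$$
The cross term is $O_P(\sqrt J)$, and $\frac Tn\|\mathbf Z\|^2=T+o_P(J)$. By (18) and (19),
$$
\imath\le J+o_P(J). \tag{20}
$$

We finish with the argument of Verdú and Han [16]. If $P_{\mathbf W}(\mathbf w)\le e^{-(1-\delta/3)H}$ and $\imath\le(1-2\delta/3)H$, then $P_{\mathbf W}(\mathbf w)p(\mathbf y|\mathbf w)\le e^{-\delta H/3}q(\mathbf y)$. Integrating over the disjoint decoding regions gives
$$
1-P_e\le\Pr\{-\ln P_{\mathbf W}(\mathbf W)<(1-\delta/3)H\}+\Pr\{\imath>(1-2\delta/3)H\}+e^{-\delta H/3}.
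$$
The first term vanishes by (6) or, in the second setting, because $\ln\big(\binom\ell jM^j\big)=(1+o(1))H$. The second term vanishes by (20). Hence, $P_e\to1$, a contradiction. ∎

## Appendix B: Proof of Lemma 3

It suffices to treat two users. The general case follows by induction, regarding users $2,\dots,\ell$ as one user. Let the two users send $\mathbf u_i$ and $\mathbf v_j$ with probabilities $p_i>0$ and $q_j>0$, respectively.

For $0\le t\le1$, let $\mathbf Z_1$ and $\mathbf Z_2$ be jointly Gaussian standard vectors with cross-covariance $t\mathbf I$, and put
$$
X_{ij}\triangleq\ln(p_iq_j)+\langle\mathbf Z_1,\mathbf u_i\rangle+\langle\mathbf Z_2,\mathbf v_j\rangle-\tfrac12\|\mathbf u_i\|^2-\tfrac12\|\mathbf v_j\|^2-t\langle\mathbf u_i,\mathbf v_j\rangle .
$$
The optimal success probability is $\int\max_{i,j}p_iq_j\,\varphi(\mathbf y-\mathbf u_i-\mathbf v_j)\,d\mathbf y$, where $\varphi$ is the standard Gaussian density. This equals $\mathsf E[\max_{i,j}e^{X_{ij}}]$ at $t=1$. At $t=0$, the same expectation factors into $(1-\epsilon_1)(1-\epsilon_2)$.

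For $\beta>1$, let $F\triangleq\big(\sum_{i,j}e^{\beta X_{ij}}\big)^{1/\beta}$ and $\pi_{ij}\triangleq e^{\beta X_{ij}}/F^\beta$. The partial derivatives of $F$ with respect to the $X_{ij}$ are
$$
\partial_{ij}F=F\pi_{ij},\qquad\partial_{ij}\partial_{i'j'}F=F\big(\beta\pi_{ij}\mathbf 1\{(i,j)=(i',j')\}-(\beta-1)\pi_{ij}\pi_{i'j'}\big).
$$
They grow at most exponentially, so Gaussian integration by parts applies. The mean of $X_{ij}$ has $t$-derivative $-\langle\mathbf u_i,\mathbf v_j\rangle$. The covariance of $X_{ij}$ and $X_{i'j'}$ has $t$-derivative $\langle\mathbf u_i,\mathbf v_{j'}\rangle+\langle\mathbf u_{i'},\mathbf v_j\rangle$. Consequently,
$$
\frac{d}{dt}\mathsf E[F]=\frac{\beta-1}{2}\,\mathsf E\Big[F\sum_{i,j,i',j'}\pi_{ij}\pi_{i'j'}\Delta\Big],\qquad\Delta\triangleq\langle\mathbf u_i-\mathbf u_{i'},\mathbf v_j-\mathbf v_{j'}\rangle .
$$

Exchanging $j$ and $j'$ changes the sign of $\Delta$, and $\pi_{ij'}\pi_{i'j}=\pi_{ij}\pi_{i'j'}e^{\beta t\Delta}$. The sum therefore equals
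$$
\frac12\sum_{i,j,i',j'}\pi_{ij}\pi_{i'j'}\,\Delta\big(1-e^{\beta t\Delta}\big)\le0 .
$$
So $\mathsf E[F]$ at $t=1$ is at most $\mathsf E[F]$ at $t=0$. Letting $\beta\to\infty$ proves (13). ∎

## Appendix C: Proof of Lemma 4

Take a user with $\ell\epsilon_i\le C$, where $C\ge1$ is a constant, and denote its nonzero messages' codewords by $\mathbf x_1,\dots,\mathbf x_M$. Let $\bar e$ be its error probability when active, and let $\phi$ be its false-alarm probability. Since $\ell\epsilon_i=k\bar e+(\ell-k)\phi$,
$$
\bar e\le Ce^{-b},\qquad\phi\le Ce^{-a}. \tag{21}
$$

Let $D_1,\dots,D_M$ be sets with $\sum_w\Pr\{\mathbf Z\in D_w\}\le M\tau$, where $\tau<1$. By the Neyman–Pearson lemma,
$$
\frac1M\sum_w\Pr\{\mathbf x_w+\mathbf Z\notin D_w\}\ge Q\big(\sqrt{2\mathcal E}-Q^{-1}(\tau)\big). \tag{22}
$$
Here we used that the right-hand side is convex and decreasing in $\tau$. We bound the two terms of $\Psi$ separately, passing to subsequences as needed.

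### A. The Second Term

We first show that, for $2\le L\le M$ and $\mathcal E=\mathcal E'+\mathcal E''$ with $\mathcal E',\mathcal E''\ge0$,
$$
\bar e\ge\frac2L\,Q\Big(\sqrt{\frac{L\mathcal E''}{L-1}}\Big)\,Q\Big(\sqrt{2\mathcal E'}-Q^{-1}\Big(\frac{L-1}{M}\Big)\Big). \tag{23}
$$

Let the receiver observe $\mathbf Y'=\sqrt{\mathcal E'/\mathcal E}\,\mathbf x_w+\mathbf Z'$ and $\mathbf Y''=\sqrt{\mathcal E''/\mathcal E}\,\mathbf x_w+\mathbf Z''$, with independent standard noises. A linear combination of these reproduces the original channel. Given $\mathbf Y'$, order the posterior probabilities of the $M$ messages as $\pi_1\ge\pi_2\ge\cdots$, and split the messages into consecutive blocks of size $L$.

Any $L$ vectors of squared norm at most $2\mathcal E''$ have mean pairwise squared distance at most $4\mathcal E''L/(L-1)$. Each full block thus contains two messages whose error probabilities, given $\mathbf Y'$, add up to at least $2Q\big(\sqrt{L\mathcal E''/(L-1)}\big)$. In the $j$-th block, both have posterior probability at least $\pi_{jL}$. Furthermore,
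$$
\sum_{j\ge1}\pi_{jL}\ge\frac1L\sum_{i\ge L}\pi_i .
$$
The expectation of $\sum_{i\ge L}\pi_i$ is the error probability of a list decoder of size $L-1$ based on $\mathbf Y'$. Bounding it by (22), with $\mathcal E'$ and $\tau=(L-1)/M$, proves (23).

Suppose that $M$ is constant. With $L=M$ and $\mathcal E'=0$, (21) and (23) give $\mathcal E\ge(2-o(1))(1-1/M)\,b$. This suffices, since $m=o(b)$.

Now let $M\to\infty$ and $m'=\min\{m,b\}$. Suppose that $\mathcal E\le2(1-\delta)(b+m')$ for some $0<\delta<1$. We may assume equality. Choose
$$
\mathcal E'=4(1-\delta)m',\qquad\mathcal E''=2(1-\delta)(b-m'),
$$
and a fixed $L>1/\delta$. We have $Q^{-1}((L-1)/M)\ge(1-o(1))\sqrt{2m'}$ and $2\sqrt{1-\delta}-1\le1-\delta$. Hence, (23) yields
$$
-\ln\bar e\le\frac{L}{L-1}(1-\delta)(b-m')+(1-\delta)m'+o(b)\le\frac{L(1-\delta)}{L-1}\,b+o(b).
$$
Since $L(1-\delta)<L-1$, this contradicts (21).

### B. The First Term

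If $m+a$ is bounded, then the first term of $\Psi$ is $(1+o(1))b$. It is then covered by the second term, which is at least $b$.

If $m+a\to\infty$, apply (22) to the decoding regions with $\tau=Ce^{-m-a}$. By (21),
$$
\sqrt{2\mathcal E}\ge Q^{-1}\big(Ce^{-m-a}\big)+Q^{-1}\big(Ce^{-b}\big)=(1-o(1))\sqrt2\,\big(\sqrt{m+a}+\sqrt b\big).
$$
This proves Lemma 4. ∎
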